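\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathscr X}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\NN}{\underline{\mathbb N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Rel}{\mathbf{RelCat}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Fun}{Fun}
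\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Normed $\infty$-Categories and Thomason's Theorem over a Site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stack of ordinary symmetric monoidal categories acquires norms along finite coverings by descent. We prove that every normed $\infty$-category arises from such a stack by inverting a class of morphisms, and that this construction is an equivalence of homotopy theories. In particular, symmetric monoidal relative categories with $G$-action model all $G$-symmetric monoidal $\infty$-categories, and likewise in the global and motivic settings.

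Passing to $K$-theory, we deduce that stacks of symmetric monoidal categories model all presheaves of connective spectra with transfers along finite coverings. This extends the theorems of Thomason, Mandell, and Lenz to schemes, to profinite groups, and to infinite isotropy groups.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Norms} are multiplicative transfers: they form a tensor product indexed by the fibers of a finite covering. The norms of genuine equivariant spectra were central to the work of Hill, Hopkins, and Ravenel \cite{HHR16}, and their motivic counterparts were constructed by Bachmann and Hoyois \cite{BH21}. In both cases the structure is that of a \emph{normed $\infty$-category}, a product-preserving functor from a category of spans to $\Cat_\infty$. Such functors are now the usual setting for equivariant, global, and motivic higher algebra \cite{HH16,BH21,NS22,LLP25}.

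There is one elementary source of examples. If a finite group $G$ acts on a symmetric monoidal category $C$, then indexed tensor products give norms between the homotopy fixed point categories $C^{hH}$. This is the \emph{Borel construction}, cf.~\cite{BGS20,Len25}. More generally, any stack of symmetric monoidal categories has norms by descent. The main examples are not of this form: genuine $G$-spectra are not the $G$-objects in spectra, and motivic spectra do not satisfy \'etale descent.

On the level of $K$-theory, however, the elementary examples are enough. Thomason \cite{Tho95} proved that symmetric monoidal categories model all connective spectra, and Mandell \cite{Man10} proved the corresponding statement for $E_\infty$-monoids. Lenz \cite{Len20} then showed that symmetric monoidal categories with $G$-action model all connective $G$-equivariant, and even $G$-global, spectra. In this paper we show that the same holds for normed $\infty$-categories themselves, and that groups can be replaced by a general site.

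\subsection*{A Thomason Theorem for normed $\infty$-categories}
Let $\Ss$ be a small subcanonical site. A \emph{test class} $\T$ is a set of stacks of groupoids on $\Ss$, each with finitely many components, that contains the representables and is closed under finite coproducts and finite coverings (Definition~\ref{defi:test}). We write $\Norm(\T)$ for the $\infty$-category of normed $\infty$-categories indexed by $\T$.

Recall that a \emph{relative category} is an ordinary category with a subcategory of weak equivalences. If $C$ is a stack of symmetric monoidal relative categories on $\Ss$, then the $\infty$-categorical localizations of the categories of sections $C(X)$, for $X\in\T$, form a normed $\infty$-category $\Phi(C)$. Our main result is:

\begin{introthm}\label{thm:A}
For every test class $\T$, the functor $\Phi$ exhibits $\Norm(\T)$ as a quasi-localization of the $(2,1)$-category of stacks of symmetric monoidal relative categories on $\Ss$. In particular, every normed $\infty$-category is the sectionwise localization of such a stack, with all its norms induced by descent.
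\end{introthm}

Here a \emph{quasi-localization} is a functor that is universal among those inverting the maps it inverts. The source of $\Phi$ does not depend on $\T$, and its objects carry no norms as part of their data. For $\Ss=BG$ the theorem reads as follows.

\begin{introthm}\label{thm:B}
Send a symmetric monoidal relative category $C$ with an action of a discrete group $G$ to the localizations of its homotopy fixed point categories at the \emph{underlying} weak equivalences. This defines a quasi-localization onto the $G$-globally normed $\infty$-categories and, for finite $G$, also onto the $G$-symmetric monoidal $\infty$-categories.
\end{introthm}

For example, there is a single symmetric monoidal category $C$ with weak equivalences such that, for every finite $G$, inverting the underlying weak equivalences of $G$-objects in $C$ gives \emph{genuine} $G$-spectra, with the Hill--Hopkins--Ravenel norms induced by indexed tensor products. This should be contrasted with the case of a model category, where the same procedure gives the Borel theory. Similarly, motivic spectra with the Bachmann--Hoyois norms are the localization of an \'etale stack of ordinary categories.

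\subsection*{The $K$-theory of stacks}
Inverting all morphisms and group completing, we obtain:

\begin{introthm}\label{thm:C}
For every test class $\T$, sectionwise $K$-theory exhibits the connective spectral Mackey functors on $\T$ as a quasi-localization of the stacks of symmetric monoidal categories on $\Ss$.

In particular, over a noetherian scheme $S$, \'etale stacks of symmetric monoidal categories model all presheaves of connective spectra with finite \'etale transfers on smooth $S$-schemes of finite type.
\end{introthm}

As usual, presheaves with transfers are required to take finite coproducts to products. Thus transfers along finite coverings are the only structure that the $K$-theory of a general stack carries beyond its functoriality; Corollary~\ref{cor:operations} makes this precise.

\subsection*{Relation to earlier work}
When $\Ss$ is a point and $\T$ consists of the finite sets, Theorem~\ref{thm:A} is due to Arakawa \cite{Ara25}, refining a theorem of Barwick and Kan \cite{BK12}, and Theorem~\ref{thm:C} is Thomason's theorem. For finite $G$-sets and for finite groupoids over $BG$, spectral Mackey functors model $G$-equivariant and $G$-global spectra \cite{GM11,Bar17,Len22,CLL24}. In these two cases Theorem~\ref{thm:C} is the Mackey functor form of the main results of \cite{Len20}, whose unstable precursor is \cite{Sch19}. The comparison with the point-set constructions of $K$-theory is studied in \cite{Len25}, and we neither use nor reprove it. Calle, Chan, and P\'eroux \cite{CCP23} realize connective $G$-spectra by Mackey functors of symmetric monoidal categories, where transfers are part of the input. As far as we know, Theorem~\ref{thm:A} is new already for $G$-symmetric monoidal $\infty$-categories with $G\ne1$, and Theorem~\ref{thm:C} is new for schemes, profinite groups, and infinite isotropy.

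Our results concern transfers along \emph{finite} coverings only. They apply to classifying stacks of compact Lie groups (Example~\ref{ex:lie}), but they do not produce the dimension-shifting transfers of genuine spectra for such groups.

\subsection*{Outline}
Section~\ref{sec:setup} constructs $\Phi$. Section~\ref{sec:hocolim} contains the key step: the stackification of Thomason's homotopy colimit \cite{Tho82} computes geometric realizations of normed $\infty$-categories. Stackification adds many objects, one family for each finite covering, but a cofinality argument shows that they do not change the localization. In Section~\ref{sec:resolutions} we prove a general localization criterion and use it to resolve normed $\infty$-categories by stacks; this is possible because the free normed $\infty$-categories on cells are themselves stacks of ordinary categories. Section~\ref{sec:proof} combines these results.

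\subsection*{Conventions}
We use the language of \cite{Lur09,Lur17}. All $(2,1)$-categories are viewed as $\infty$-categories, so diagrams and group actions in them are pseudofunctorial, and limits are $2$-categorical. Symmetric monoidal functors are strong. The $K$-theory of a symmetric monoidal category is the group completion of its classifying space; we do not first discard the non-invertible morphisms. Large examples are handled by enlarging the universe.

\section{Stacks and normed $\infty$-categories}\label{sec:setup}

\subsection{Test classes}
Fix a small subcanonical site $\Ss$, and let $\X$ be the $\infty$-topos of sheaves of spaces on it. An object of $\X$ is \emph{connected} if it is neither initial nor a coproduct of two non-initial objects. A map $Z\to X$ is a \emph{finite covering} if there is an effective epimorphism $\coprod_iU_i\to X$ such that each $Z\times_XU_i$ is, over $U_i$, a finite (possibly empty) coproduct of copies of $U_i$. Finite coverings are closed under composition, base change, and finite coproducts, and they include the inclusions of summands.

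\begin{defi}\label{defi:test}
A \emph{test class} is an essentially small full subcategory $\T\subset\X$ of $1$-truncated objects such that:
\begin{enumerate}
\item $\T$ contains the representable sheaves.
\item $\T$ is closed under finite coproducts, and the source of any finite covering of an object of $\T$ belongs to $\T$.
\item Every $X\in\T$ is a finite coproduct of connected objects.
\end{enumerate}
\end{defi}

We write $\pi_0X$ for the finite set of components of $X\in\T$. The constant sheaf on a set $S$ then has sections $\underline S(X)=S^{\pi_0X}$.

\begin{ex}\label{ex:groups}
Let $G$ be a discrete group and $\Ss=BG$ with the trivial topology, so that $\X\simeq\Spc_{/BG}$. A stack is an object with $G$-action, and its sections over $BH\to BG$ are the homotopy fixed points for the restricted $H$-action. The finite groupoids over $BG$ form a test class, which we call the \emph{$G$-global} one. If $G$ is finite, then the finite $G$-sets, i.e.~the finite coverings of $BG$, form another. One can also take the finite coproducts of maps $BH\to BG$ with $H$ in any set of discrete groups that contains the trivial group and is closed under subgroups of finite index, for instance all countable groups.
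\end{ex}

\begin{ex}\label{ex:schemes}
Let $S$ be a noetherian scheme and let $\Ss$ consist of the smooth $S$-schemes of finite type with the \'etale topology. Then $\T=\Ss$ is a test class, and its finite coverings are the finite \'etale maps. The same holds for all $S$-schemes of finite type with the \'etale or fppf topology. Likewise, the finite continuous $G$-sets for a profinite group $G$, with the canonical topology, form a test class on themselves.
\end{ex}

\begin{ex}\label{ex:lie}
Let $\Ss$ consist of the manifolds $\mathbb R^n$ with the topology of open covers. The finite coproducts of the smooth stacks $\mathbb R^n\times BH$, for compact Lie groups $H$, form a test class. Indeed, the connected finite coverings of $\mathbb R^n\times BH$ are the $\mathbb R^n\times BK$ for open subgroups $K\subset H$.
\end{ex}

From now on we fix a test class $\T$.

\subsection{Stacks of relative categories}
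Restricting to $\Ss$ and sheafifying defines a left exact functor $a\colon\Fun(\T^\op,\Spc)\to\X$ with fully faithful right adjoint $Y\mapsto\Map(-,Y)$. We call the presheaves in the image of this right adjoint \emph{sheaves}. Let $\tau$ be the topology on $\T$ whose covering sieves are those that are jointly effective epimorphic in $\X$. Since $a$ is the composite of $\tau$-sheafification and a cotopological localization \cite[Proposition~6.5.2.19]{Lur09}, a truncated presheaf is a sheaf if and only if it is a $\tau$-sheaf.

Consequently, for any complete $(2,1)$-category $\mathscr V$, restriction identifies $\mathscr V$-valued $\tau$-sheaves on $\T$ with $\mathscr V$-valued sheaves on $\Ss$. We call them \emph{stacks} and always view them as presheaves on $\T$.

We require the weak equivalences of a relative category to contain all isomorphisms, and we write $\Rel$ for the $(2,1)$-category of small relative categories, homotopical functors, and natural isomorphisms. It is complete. Localization $C\mapsto C^\infty$ defines a functor $\Rel\to\Cat_\infty$ preserving finite products \cite[Lemma~1.20]{Maz19}. A \emph{symmetric monoidal relative category} is a commutative monoid in $\Rel$, i.e.~a symmetric monoidal category with weak equivalences that are stable under tensor products.

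\begin{defi}
We write $\St$ for the $(2,1)$-category of stacks of symmetric monoidal relative categories, and $\St_0$ for that of stacks of symmetric monoidal categories. We regard $\St_0$ as a full subcategory of $\St$ by taking the isomorphisms as weak equivalences.
\end{defi}

\begin{constr}\label{constr:stackification}
A relative category $C$ is determined by its Rezk nerve $C_n=\Map([n],C)$ together with the union of components $W\subset C_1$ of the weak equivalences \cite{Rez01}. The pairs $(C_\bullet,W)$ arising in this way are characterized by conditions on finite limits. Therefore, applying $a$ to all $C_n$ and to $W$ turns a presheaf of relative categories into a stack of relative categories. This \emph{stackification}, again denoted by $a$, is left adjoint to the inclusion and preserves finite limits. In particular, it lifts to symmetric monoidal objects.
\end{constr}

\subsection{A reminder on norms}
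Let $\Span(\T)$ be the $\infty$-category with the objects of $\T$ in which a map from $X$ to $Y$ is a span $X\gets Z\to Y$ whose right leg is a finite covering. As $\T$ is extensive, $\Span(\T)$ is semiadditive, with sums given by the coproducts in $\T$; see \cite{Bar17} and \cite[Appendix~C]{BH21}.

\begin{defi}
For an $\infty$-category $\mathscr V$ with finite products, let $\Mack(\T;\mathscr V)$ be the $\infty$-category of functors $\Span(\T)\to\mathscr V$ preserving finite products. The $\infty$-category of \emph{normed $\infty$-categories} is $\Norm(\T)=\Mack(\T;\Cat_\infty)$.
\end{defi}

For finite $G$-sets these are the \emph{$G$-symmetric monoidal $\infty$-categories}, and for finite groupoids over $BG$ we call them \emph{$G$-globally normed}.

Sifted colimits in $\Norm(\T)$ are computed pointwise, since they commute with finite products in $\Cat_\infty$. Semiadditivity of $\Span(\T)$ implies that $\Mack(\T;\mathscr V)\simeq\Mack(\T;\CMon(\mathscr V))$ is semiadditive \cite[\S2]{GGN15}. Thus $\Norm(\T)$ is cocomplete, and a coproduct in it is the pointwise filtered colimit of its finite partial products. Equivalences can be checked on connected objects of $\T$.

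\begin{thm}[Bachmann--Hoyois]\label{thm:BH}
Let $\mathscr V$ be a complete $(2,1)$-category. Restriction to spans whose right leg is a sum of fold maps is an equivalence from the full subcategory of $\Mack(\T;\mathscr V)$ of those objects whose underlying presheaf is a stack to the stacks with values in $\CMon(\mathscr V)$.
\end{thm}

\begin{proof}
This is \cite[Corollary~C.13]{BH21} for the extensive $\infty$-category $\T$, the topology $\tau$, and the class of finite coverings. Its hypotheses are that $\tau$-sheaves take finite coproducts to products, that sums of fold maps are finite coverings, and that finite coverings are $\tau$-locally sums of fold maps. All three hold by construction.
\end{proof}

\begin{constr}
Let $C\in\St$. We extend $C$ to $\Span(\T)$ by the theorem for $\mathscr V=\Rel$ and then localize pointwise. This defines
\[
\Phi\colon\St\to\Norm(\T),\qquad \Phi(C)(X)=C(X)^\infty.
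\]
A map in $\St$ is a \emph{$\T$-weak equivalence} if $\Phi$ inverts it.

By the theorem for $\mathscr V=\Cat$, the restriction of $\Phi$ to $\St_0$ is fully faithful. Its essential image consists of the normed $\infty$-categories whose underlying presheaf is a stack of ordinary categories. We will therefore also regard $\St_0$ as a full subcategory of $\Norm(\T)$.
\end{constr}

\section{Homotopy colimits of stacks}\label{sec:hocolim}

The sections of a stack over $X\in\T$ are a limit of its values on $\Ss$, so there is no formal reason for them to be compatible with colimits. The goal of this section is to prove:

\begin{thm}\label{thm:realization}
There is a functor $H\colon\Fun(\Delta^\op,\St)\to\St$ together with a natural equivalence
\[
\Phi(H(A))\simeq\colim_{\Delta^\op}\Phi(A_\bullet)
\]
in $\Norm(\T)$ and a natural $\T$-weak equivalence $H(\const C)\to C$.
\end{thm}

\subsection{Homotopical opfibrations}
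We begin with a way to compute localizations that survives stackification.

\begin{defi}
Let $E$ be a relative category and $B$ a category. A cocartesian fibration $E\to B$ is a \emph{homotopical opfibration} if for all composable $f,g$ in $E$ with $f$ cocartesian, $gf$ is a weak equivalence if and only if $g$ is.
\end{defi}

The next lemma is standard, cf.~\cite[\S2]{Hin16} and \cite{Ara25}.

\begin{lemma}\label{lemma:opfibration}
The transport functors of a homotopical opfibration $E\to B$ are homotopical, and $E^\infty\simeq\colim_{b\in B}E_b^\infty$. In particular, $(B'\times_BE)^\infty\to E^\infty$ is an equivalence for every cofinal functor $B'\to B$.
\end{lemma}

\begin{proof}
Taking $g=\id$ shows that cocartesian maps are weak equivalences. If $v\colon x\to y$ is a weak equivalence in a fiber and $f_x,f_y$ are cocartesian lifts of a map $\alpha$, then $\alpha_!(v)f_x=f_yv$ is a weak equivalence, hence so is $\alpha_!(v)$. Moreover, every weak equivalence is a cocartesian map followed by a weak equivalence in a fiber. The localization of $E$ at the cocartesian maps is $\colim_bE_b$ \cite[Corollary~3.3.4.3]{Lur09}. Thus both $E^\infty$ and $\colim_bE_b^\infty$ are obtained from $\colim_bE_b$ by inverting the weak equivalences of the fibers.
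\end{proof}

\begin{lemma}\label{lemma:stackify-opfibration}
Let $E\to B$ be a map of presheaves on $\T$ that is sectionwise a homotopical opfibration, and assume that the restriction functors of $E$ preserve cocartesian maps. Then the same holds for $aE\to aB$, and $E\to aE$ preserves cocartesian maps.
\end{lemma}

\begin{proof}
We use the notation of Construction~\ref{constr:stackification}. For a subpresheaf $P\subset E_1$, let $P'\subset E_2$ consist of the triangles whose edge $01$ lies in $P$. Consider the following conditions, where the fiber products over $E_0$ and $B_0$ use the source maps.
\begin{enumerate}
\item $P\to E_0\times_{B_0}B_1$ is an equivalence.
\item The edges $01$ and $02$ and the projection induce an equivalence
\[
P'\to(P\times_{E_0}E_1)\times_{B_1\times_{B_0}B_1}B_2.
\]
\item The edges $02$ and $12$ pull $W\subset E_1$ back to the same subpresheaf of $P'$.
\end{enumerate}
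Condition (2) says that all maps in $P$ are cocartesian. Given this, (1) says that cocartesian lifts exist and all lie in $P$, and (3) is the condition on weak equivalences. So our hypotheses are equivalent to the existence of a $P$ satisfying (1)--(3), and $P$ then consists of the cocartesian maps. As $a$ is left exact, $aP\subset aE_1$ satisfies (1)--(3) again.
\end{proof}

\subsection{Thomason's construction}
The following is a unital and relative version of the homotopy colimit of \cite{Tho82}.

\begin{constr}\label{constr:thomason}
For a small category $I$, let $\Fam(I)$ be the category of finite families $(i_s)_{s\in S}$ of objects of $I$. A map $(i_s)_{s\in S}\to(j_t)_{t\in S'}$ consists of a map $f\colon S\to S'$ and maps $\alpha_s\colon i_s\to j_{f(s)}$.

An $I$-diagram $A$ of symmetric monoidal relative categories defines a functor $\Fam(I)\to\Rel$ by
\[
(i_s)_{s\in S}\mapsto\prod_{s\in S}A_{i_s},\qquad
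\big((f,\alpha)_!x\big)_t=\bigotimes_{f(s)=t}(\alpha_s)_!x_s.
\]
Let $T_I(A)$ be its Grothendieck construction. A map $x\to y$ over $(f,\alpha)$ is a weak equivalence if all components of $(f,\alpha)_!x\to y$ are. Then $T_I(A)\to\Fam(I)$ is a homotopical opfibration, and concatenation of families makes $T_I(A)$ a symmetric monoidal relative category. Its pullback to the singleton families is the Grothendieck construction $\int_IA$.

This is functorial in the pair $(I,A)$. Moreover, a cocone $(\kappa_i\colon A_i\to C)$ of symmetric monoidal relative categories naturally induces a symmetric monoidal homotopical functor $T_I(A)\to C$, $x\mapsto\bigotimes_s\kappa_{i_s}(x_s)$.

For $A\colon I\to\St$ we apply $T_I$ sectionwise and stackify, obtaining $H_I(A)=aT_I(A)\in\St$. This has the same functoriality, and a cocone under $A$ with tip $C\in\St$ induces a map $H_I(A)\to C$.
\end{constr}

\begin{prop}\label{prop:sections}
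Let $I$ be a small category that is sifted as an $\infty$-category and whose only isomorphisms are identities. For every $A\colon I\to\St$ and every connected $X\in\T$, the natural functor $\int_IA(X)\to H_I(A)(X)$ induces an equivalence
\[
\colim_{i\in I}A_i(X)^\infty\simeq\Big(\int_IA(X)\Big)^\infty\to H_I(A)(X)^\infty.
\]
\end{prop}

For the proof we need to know the stackification $B$ of the constant presheaf $\Fam(I)$.

\begin{lemma}\label{lemma:base}
Assume that the only isomorphisms of $I$ are identities. Then $B(X)$ is equivalent to the following category. An object is a finite covering $Z\to X$ with a function $\ell\colon\pi_0Z\to\operatorname{Ob}I$. A map $(Z,\ell)\to(Z',\ell')$ is a map $f\colon Z\to Z'$ over $X$ together with maps $\ell(c)\to\ell'(f(c))$ for all $c\in\pi_0Z$.
\end{lemma}

\begin{proof}
Call this category $B'(X)$. As $Z\in\T$, labellings of $\pi_0Z$ by objects or maps of $I$ are the same as maps from $Z$ to the constant sheaves on the sets of objects or maps of $I$. By the assumption on $I$, the isomorphisms of $B'(X)$ are the isomorphisms of coverings that preserve the labels. Thus $B'_n(X)$ is the groupoid of chains $Z_0\to\dots\to Z_n$ of finite coverings of $X$, equipped with compatible maps to these constant sheaves. Descent in $\X$ shows that $B'$ is a stack.

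Trivial coverings define a map from the constant presheaf $\Fam(I)$ to $B'$. Every object of $B'$ is locally in its image, since coverings are locally trivial and labels are locally constant. The sheaf of maps between the images of $(i_s)$ and $(j_t)$ is the constant sheaf on $\prod_s\coprod_t\Hom(i_s,j_t)$, which is the corresponding hom set in $\Fam(I)$. Hence $B\to B'$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sections}]
By Lemma~\ref{lemma:stackify-opfibration}, $H_I(A)(X)\to B(X)$ is a homotopical opfibration. Let $u\colon I\to B(X)$ send $i$ to the identity covering with label $i$.

The fiber of $T_I(A)$ over the singleton family $i$ is $A_i$, which is already a stack. As stackification is left exact, the fiber of $H_I(A)(X)$ over $u(i)$ is therefore the relative category $A_i(X)$. It follows that
\[
\int_IA(X)\to I\times_{B(X)}H_I(A)(X)
\]
is a map of homotopical opfibrations over $I$ that preserves cocartesian maps and is an equivalence of relative categories on fibers. It is thus an equivalence of relative categories.

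By Lemma~\ref{lemma:opfibration} it remains to show that $u$ is cofinal. Let $(Z,\ell)\in B(X)$. There is a unique map $Z\to X$ over $X$, so by Lemma~\ref{lemma:base} an object of $(Z,\ell)\downarrow u$ is an $i\in I$ together with a map $\ell(c)\to i$ for every $c\in\pi_0Z$. In other words, this is the comma category $\ell\downarrow\delta$ for the diagonal $\delta\colon I\to I^{\pi_0Z}$. As $I$ is sifted and $\pi_0Z$ is finite (possibly empty), $\delta$ is cofinal \cite[\S5.5.8]{Lur09}. The comma category is thus weakly contractible, and $u$ is cofinal by \cite[Theorem~4.1.3.1]{Lur09}.
\end{proof}

The proposition only compares underlying presheaves. To obtain a comparison that respects norms, we realize it by maps in $\St$.

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Put $I=\Delta^\op$ and $H=H_I$. Proposition~\ref{prop:sections} applies to $I$. It also applies to each slice $I_{/n}$, which has a terminal object and no non-trivial isomorphisms. For $A\colon I\to\St$ define $A'_n=H_{I_{/n}}(A|_{I_{/n}})$. The tautological cocones and the projections $I_{/n}\to I$ give maps
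\[
A\longleftarrow A'\longrightarrow\const H(A)
\]
of simplicial objects in $\St$, natural in $A$.

Let $X\in\T$ be connected. By the proposition, $A'_n(X)^\infty\to A_n(X)^\infty$ is the canonical map $\colim_{i\in I_{/n}}A_i(X)^\infty\to A_n(X)^\infty$, which is an equivalence. Similarly, as geometric realizations are pointwise, the value of $\colim_n\Phi(A'_n)\to\Phi(H(A))$ at $X$ is the canonical equivalence
\[
\colim_{n\in I}\colim_{i\in I_{/n}}A_i(X)^\infty\to\colim_{i\in I}A_i(X)^\infty.
\]
We obtain natural equivalences $\colim\Phi(A)\gets\colim\Phi(A')\to\Phi(H(A))$.

Finally, the identity cocone induces $H(\const C)\to C$. After evaluating at $X$ and localizing, this becomes the map $\colim_IC(X)^\infty\to C(X)^\infty$, which is an equivalence because $I$ is weakly contractible.
\end{proof}

\section{Simplicial resolutions}\label{sec:resolutions}

\subsection{A localization criterion}
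A functor $j\colon\mathscr J\to\D$ from a small $\infty$-category is \emph{dense} if the restricted Yoneda functor $\D\to\Fun(\mathscr J^\op,\Spc)$ is fully faithful. Equivalently, the canonical map $\Lan_jj\to\id_\D$ is an equivalence.

\begin{prop}\label{prop:criterion}
Let $\D$ be a locally small cocomplete $\infty$-category, and let $\A\subset\D$ be a full subcategory that is closed under small coproducts and contains the image of a dense functor $j\colon\mathscr J\to\D$. Then for every small ordinary category $K$, geometric realization
\[
\Fun(K\times\Delta^\op,\A)\to\Fun(K,\D)
\]
is a quasi-localization.
\end{prop}

We will deduce this from the following uniqueness statement for resolutions. Its proof uses the simplicial replacement of Bousfield and Kan \cite{BK72}.

\begin{lemma}\label{lemma:contractible}
In the above situation, let $M\in\D$, and let $\mathscr R\subset\Fun(\Delta^\op,\A_{/M})$ be the full subcategory of those $A$ for which $\colim A\to M$ is an equivalence. Then $\mathscr R$ is weakly contractible.
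\end{lemma}

\begin{proof}
We first record an observation from \cite[Chapter~5]{Kel82}.

\begin{claim}
If $\iota\colon\B\hookrightarrow\D$ is a small full subcategory containing the image of $j$, then $\colim(\B_{/M}\to\D)\to M$ is an equivalence.
\end{claim}

Indeed, write $j=\iota j'$ and let $\theta\colon\Lan_{j'}j\to\iota$ be the canonical map. The composite $\Lan_\iota\Lan_{j'}j\to\Lan_\iota\iota\to\id$ is an equivalence by density. As $\iota$ is fully faithful, the restriction of this composite to $\B$ is $\theta$. So $\theta$ is an equivalence, hence so is $\Lan_\iota\iota\to\id$, which proves the claim.

By subdivision, it suffices to show that $\mathscr R$ is non-empty and that every functor $P\to\mathscr R$ from a finite poset is connected to a constant functor by natural transformations. View such a functor as $A\colon P\times\Delta^\op\to\A_{/M}$. Choose $\B\subset\A$ as in the claim and large enough that $A$ factors through the small quasi-category $\E=\B_{/M}$.

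For a small quasi-category $Y$, let $\widetilde Y$ be the opposite of its category of simplices. The projection $p\colon\widetilde Y\to\Delta^\op$ is a discrete opfibration with fibers $Y_n$. The initial vertex map $v\colon\widetilde Y\to Y$ is a localization, hence cofinal \cite[Propositions~7.3.15 and~7.1.10]{Cis19}. Given a simplicial map $\varphi\colon Y\to\E$, let $R(Y)=p_!(\varphi v)\colon\Delta^\op\to\D_{/M}$ be the left Kan extension. It is functorial in $Y$ over $\E$, and
\[
R(Y)_n\simeq\coprod_{\sigma\in Y_n}\varphi(\sigma(0)),\qquad \colim R(Y)\simeq\colim_Y\varphi.
\]
The first formula shows that $R(Y)$ takes values in $\A_{/M}$. The second, together with the claim, shows that $R(\E)\in\mathscr R$. In particular, taking $P=\varnothing$, we see that $\mathscr R$ is non-empty.

For $k\in P$ let $Y_k$ be the nerve of $P_{\le k}\times\Delta^\op$, mapped to $\E$ via $A$. Since $\{k\}\times\Delta^\op$ is cofinal in $Y_k$, also $R(Y_k)\in\mathscr R$. We therefore have a functor $k\mapsto R(Y_k)$ from $P$ to $\mathscr R$ with a natural transformation to the constant functor at $R(\E)$. It remains to construct maps $R(Y_k)\to A(k,-)$ over $M$ that are natural in $k$.

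An $n$-simplex $\sigma$ of $Y_k$ consists of chains $k_0\le\dots\le k_n\le k$ in $P$ and $[m_0]\gets\dots\gets[m_n]$ in $\Delta$. Define $\beta_\sigma\colon[n]\to[m_0]$ by sending $i$ to the image of $0\in[m_i]$. This map is monotone, so it defines a map
\[
v(\sigma)=(k_0,[m_0])\to(k,[n])=(k,p(\sigma))
\]
in $P\times\Delta^\op$. It is evidently natural in $k$. It is natural in $\sigma$ because, for $\gamma\colon[n']\to[n]$, the composite of $\beta_{\gamma^*\sigma}$ with $[m_{\gamma(0)}]\to[m_0]$ equals $\beta_\sigma\gamma$. Applying $A$ gives $Av\to A(k,-)\circ p$, and the adjunction $p_!\dashv p^*$ yields the required maps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The inclusion $\Fun(K,\A)\subset\Fun(K,\D)$ again satisfies the hypotheses. Indeed, the functor
\[
K^\op\times\mathscr J\to\Fun(K,\A),\qquad (k,x)\mapsto\coprod_{\Hom(k,-)}j(x)
\]
has as its restricted Yoneda functor the one obtained from that of $j$ by applying $\Fun(K,-)$, so it is dense in $\Fun(K,\D)$. We may therefore assume that $K$ is a point.

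Put $\mathscr C=\Fun(\Delta^\op,\A)$ and let $W$ be the class of maps inverted by geometric realization. Let $\Fun([n],\mathscr C)^W$ be the wide subcategory of transformations that are pointwise in $W$. Lemma~\ref{lemma:contractible}, applied to $\Fun([n],\A)\subset\Fun([n],\D)$, says that
\[
\Fun([n],\mathscr C)^W\to\Map([n],\D)
\]
has weakly contractible fibers. As its target is an $\infty$-groupoid, it induces an equivalence on classifying spaces. By Mazel-Gee's theorem \cite[Theorem~3.8]{Maz19}, the complete Segal space associated to $[n]\mapsto|\Fun([n],\mathscr C)^W|$ is naturally the Rezk nerve of $\mathscr C[W^{-1}]$. Thus $\mathscr C[W^{-1}]\to\D$ is an equivalence. (This last step is also the Key Lemma of \cite[\S1.3]{Hin16}.)
\end{proof}

\subsection{Graded stacks}
We want to apply the criterion to $\D=\Norm(\T)$. In general $\St_0$ need not be closed under infinite coproducts in $\Norm(\T)$, as descent may involve infinite limits. We therefore use a smaller subcategory.

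Let $\NN\in\St_0$ be the constant sheaf on the monoid $(\mathbb N,+)$. Its norms are given by summation over the fibers of a covering, as one checks locally.

\begin{defi}
A \emph{grading} of $M\in\St_0$ is a map $M\to\NN$ in $\St_0$ such that for every $X\in\T$ the fiber of $M(X)$ over $0$ is the terminal category. From now on, $\A\subset\St_0\subset\Norm(\T)$ denotes the full subcategory of those objects that admit a grading.
\end{defi}

\begin{lemma}\label{lemma:coproducts}
The subcategory $\A\subset\Norm(\T)$ is closed under small coproducts.
\end{lemma}

\begin{proof}
Let $(M_i)_{i\in J}$ be a family with chosen gradings and let $M$ be its coproduct. Then $M(X)$ is the filtered colimit of the $\prod_{i\in F}M_i(X)$ over the finite subsets $F\subset J$, so it is an ordinary category. The gradings induce a map from $M$ to $N=\coprod_J\NN$. As $\pi_0X$ is finite,
\[
N(X)=\bigoplus_J\mathbb N^{\pi_0X}=\Big(\bigoplus_J\mathbb N\Big)^{\pi_0X},
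\]
so $N$ is a constant sheaf.

Any $d\in N(X)$ is supported on a finite set $F\subset J$. For every $Y\to X$ in $\T$, the map $\prod_{i\in F}M_i(Y)\to M(Y)$ is an equivalence on the fibers over $d|_Y$, because each remaining factor contributes its fiber over $0$. Now let $R$ be a covering sieve of $X$. The map $M(X)\to\lim_{Y\in R}M(Y)$ lies over the bijection $N(X)\cong\lim_{Y\in R}N(Y)$. On the fibers over $d$ it agrees with the corresponding map for the stack $\prod_{i\in F}M_i$, so it is an equivalence. Hence $M\in\St_0$. The composite $M\to N\to\NN$ with the sum map is a grading.
\end{proof}

The next lemma is a categorical counterpart of the non-group-completed Barratt--Priddy--Quillen Theorem, cf.~\cite[\S4.2]{Len20}.

\begin{lemma}\label{lemma:free}
For $X\in\T$ and $n\ge0$, the functor $M\mapsto\Map([n],M(X))$ on $\Norm(\T)$ is corepresented by an object $F(X,n)\in\A$. The resulting functor $F\colon\Span(\T)^\op\times\Delta\to\Norm(\T)$ is dense.
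\end{lemma}

\begin{proof}
Let $h_X\in\Mack(\T;\Spc)$ be corepresented by $X$. Then $h_X(Y)$ is the space of finite coverings $Z\to Y$ equipped with a map $Z\to X$. It is $1$-truncated because $X$ is, and it is a sheaf in $Y$ by descent in $\X$.

The functor $X\mapsto h_X$ from $\T$ to $\Mack(\T;\Spc)$ preserves finite coproducts. Define a simplicial object of $\Mack(\T;\Spc)$ by
\[
P_k=\coprod_{\Hom([k],[n])}h_X\simeq h_{X\times\Hom([k],[n])}.
\]
For $Y\in\T$, the simplicial space $P_\bullet(Y)$ maps to the constant simplicial space $h_X(Y)$, and its fiber over $X\gets Z\to Y$ is the nerve of the poset $[n]^{\pi_0Z}$. Thus $P_\bullet(Y)$ is the Rezk nerve of an ordinary category, namely the Grothendieck construction of these posets over the groupoid $h_X(Y)$. This defines a normed $\infty$-category $F(X,n)$, which lies in $\St_0$ because each $P_k$ is a sheaf.

Writing $M_k=\Map([k],M(-))$, full faithfulness of the Rezk nerve and the Yoneda Lemma give
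\begin{align*}
\Map(F(X,n),M)&\simeq\int_{[k]\in\Delta}\Map(P_k,M_k)\\
&\simeq\int_{[k]\in\Delta}\Map\big(\Hom([k],[n]),M_k(X)\big)\simeq M_n(X),
\end{align*}
where the integrals denote ends. The map $F(X,n)\to\NN$ classifying $1\in\NN(X)$ sends an object lying over $X\gets Z\to Y$ to the degree of $Z\to Y$. Its fiber over $0$ is given by $Z=\varnothing$, so it is a grading.

Finally, the restricted Yoneda functor of $F$ is the composite of fully faithful functors
\[
\Norm(\T)\hookrightarrow\Fun(\Span(\T),\Cat_\infty)\hookrightarrow\Fun(\Span(\T)\times\Delta^\op,\Spc).\qedhere
\]
\end{proof}

It remains to resolve arbitrary objects of $\St$ by graded stacks. Call a map in $\Fun(\Delta^\op,\St)$ a \emph{realization equivalence} if it is inverted by $A\mapsto\colim\Phi(A)$.

\begin{lemma}\label{lemma:resolution}
There is a functor $Q\colon\St\to\Fun(\Delta^\op,\A)$ and a natural zig-zag of realization equivalences between $Q(C)$ and $\const C$.
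\end{lemma}

\begin{proof}
We first remove the weak equivalences, using a variant of Rezk's classification diagram \cite{Rez01}. For a relative category $C$, let $C^{(n)}\subset\Fun([n],C)$ be the full subcategory of chains of weak equivalences, with the pointwise weak equivalences. Let $C^{(n)}_\flat$ be the same category with only the isomorphisms as weak equivalences. Both constructions preserve limits, so applying them sectionwise gives natural maps
\[
\const C\longrightarrow C^{(\bullet)}\longleftarrow C^{(\bullet)}_\flat
\]
in $\Fun(\Delta^\op,\St)$. We claim that these are realization equivalences. This can be checked sectionwise, so let $C$ be a single relative category.

The functor $C\to C^{(n)}$ has the retraction $\mathrm{ev}_0$, and the other composite admits a natural weak equivalence to the identity. It thus induces an equivalence on localizations, which deals with the first map.

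For the second map, let $\mathscr L=\colim_nC^{(n)}$ in $\Cat_\infty$. The functor $\mathscr L\to\colim_n(C^{(n)})^\infty$ is the localization at the images of the weak equivalences of all $C^{(n)}$, so we must show that these are already invertible in $\mathscr L$. Each $C^{(n)}\to\mathscr L$ factors through $\mathrm{ev}_0$, so it suffices to consider a weak equivalence $w\colon x\to y$ in $C$. The map $(w,\id)\colon w\to\id_y$ in $C^{(1)}$ is sent to $w$ by $\mathrm{ev}_0$ and to $\id_y$ by $\mathrm{ev}_1$. The two composites $C^{(1)}\rightrightarrows C\to\mathscr L$ are equivalent, so $w$ is invertible in $\mathscr L$.

Next we introduce gradings. The forgetful functor from $\St_0$ to stacks of categories has a left adjoint $\Sym$, obtained by stackifying the sectionwise free symmetric monoidal category. Word length defines a map $\Sym(D)\to\NN$, which is a grading because stackification is left exact. For $D\in\St_0$, the bar resolution $\Sym^{\bullet+1}(D)\to D$ is therefore a simplicial object of $\A$ augmented over $D$. It is functorial in $D$ and split on underlying presheaves \cite[\S4.7.2]{Lur17}. As geometric realizations in $\Norm(\T)$ are pointwise, it is a colimit diagram in $\Norm(\T)$.

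We now set $Q(C)_n=\Sym^{n+1}(C^{(n)}_\flat)$. The realization of the diagonal of a bisimplicial object is its iterated realization, so $Q(C)\to C^{(\bullet)}_\flat$ is a realization equivalence.
\end{proof}

\section{Normed $\infty$-categories as a quasi-localization}\label{sec:proof}

\subsection{Proof of the main theorem}
We prove Theorem~\ref{thm:A} in a slightly stronger form.

\begin{thm}\label{thm:main}
For every small ordinary category $K$, the functor
\[
\Phi\colon\Fun(K,\St)\to\Fun(K,\Norm(\T))
\]
is a quasi-localization at the pointwise $\T$-weak equivalences. In particular, it is essentially surjective.
\end{thm}

\begin{proof}
Applying $Q$, $H$, and $\Phi$ pointwise in $K$ gives functors
\[
\Fun(K,\St)\xrightarrow{Q}\Fun(K\times\Delta^\op,\A)\xrightarrow{H}\Fun(K,\St)\xrightarrow{\Phi}\Fun(K,\Norm(\T)).
\]
We equip the second term with the pointwise realization equivalences. By Theorem~\ref{thm:realization}, $H$ sends realization equivalences to $\T$-weak equivalences. Applying $H$ to the zig-zag of Lemma~\ref{lemma:resolution} and composing with $H(\const C)\to C$, we get a natural zig-zag of $\T$-weak equivalences between $HQ$ and the identity. The same lemma shows that $Q$ sends $\T$-weak equivalences to realization equivalences. So all three functors descend to the localizations, and $H^\infty Q^\infty\simeq\id$.

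On the other hand, Theorem~\ref{thm:realization} identifies $\Phi H$ with geometric realization in $\Norm(\T)$. By Lemmas~\ref{lemma:coproducts} and~\ref{lemma:free}, Proposition~\ref{prop:criterion} applies and shows that $\Phi^\infty H^\infty$ is an equivalence. Thus $H^\infty$ has both a left and a right inverse. It is therefore an equivalence, and so is $\Phi^\infty$.
\end{proof}

Theorem~\ref{thm:B} is the special case of the first two test classes of Example~\ref{ex:groups}.

\begin{ex}
Genuine equivariant spectra for finite groups, with restrictions, inflations, and Hill--Hopkins--Ravenel norms, form a normed $\infty$-category on finite groupoids \cite[\S9]{BH21}. Hence there is a (large) symmetric monoidal relative category $C$ with equivalences
\[
\Fun(BG,C)^\infty\simeq\Sp_G
\]
for all finite groups $G$, compatible with all of this structure. The weak equivalences on the left are the underlying ones. The norm from $K\subset G$ on the left is the one provided by descent, which sends $c$ to the indexed tensor product $\bigotimes_{G/K}c$.

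In the same way, Example~\ref{ex:schemes} shows that the normed $\infty$-category $X\mapsto\mathrm{SH}(X)$ of \cite{BH21} is the sectionwise localization of an \'etale stack of ordinary symmetric monoidal categories.
\end{ex}

\subsection{Algebraic $K$-theory}
Taking classifying spaces pointwise defines a functor $|{-}|\colon\Norm(\T)\to\Mack(\T;\Spc)$, which is left adjoint to the fully faithful inclusion. Its restriction to $\St_0$ sends a stack $C$ to $X\mapsto|C(X)|$ with the transfers given by descent. We can now prove the general form of Mandell's theorem.

\begin{thm}\label{thm:mandell}
Let $\lambda\colon\Mack(\T;\Spc)\to\mathscr M$ be any functor with a fully faithful right adjoint, for example the identity. Then $\St_0\to\mathscr M$, $C\mapsto\lambda|C|$, is a quasi-localization.
\end{thm}

\begin{proof}
The functor $\lambda|{-}|\colon\Norm(\T)\to\mathscr M$ has a fully faithful right adjoint, so it is a quasi-localization \cite[Proposition~5.2.7.12]{Lur09}. By Theorem~\ref{thm:main} for $K=[0]$ and $K=[1]$, the functor $\Phi$ is a quasi-localization and every map of $\Norm(\T)$ is equivalent to one in its image. Thus a functor out of $\Norm(\T)$ factors through $\mathscr M$ if and only if its composite with $\Phi$ inverts all maps inverted by $\lambda|\Phi(-)|$. This shows that $\lambda|\Phi(-)|\colon\St\to\mathscr M$ is a quasi-localization.

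Let $U\colon\St\to\St_0$ forget the weak equivalences. It has a fully faithful right adjoint, which declares all maps to be weak equivalences, so $U$ is a quasi-localization too. Localizing a category does not change its classifying space, whence $\lambda|\Phi(C)|\simeq\lambda|UC|$ naturally in $C$. We have thus shown that $U$ and the composite of $U$ with the functor in question are quasi-localizations. The claim follows by comparing their universal properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Group completion $\CMon(\Spc)\to\Sp_{\ge0}$ preserves finite products and has a fully faithful right adjoint. It therefore induces a functor
\[
\lambda\colon\Mack(\T;\Spc)\simeq\Mack(\T;\CMon(\Spc))\to\Mack(\T;\Sp_{\ge0})
\]
with a fully faithful right adjoint. By definition, $\lambda|C|$ is the Mackey functor $X\mapsto K(C(X))$, so Theorem~\ref{thm:mandell} gives the first statement. The second is the case of Example~\ref{ex:schemes}.
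\end{proof}

\begin{ex}
Let $E$ be a motivic spectrum over a noetherian scheme $S$. The cohomology theory $X\mapsto E(X)$ on smooth $S$-schemes has framed transfers, hence in particular finite \'etale transfers \cite{EHKSY21,Hoy21}. So there is an \'etale stack $C$ of symmetric monoidal categories with $K(C(X))\simeq\tau_{\ge0}E(X)$, compatibly with restrictions and finite \'etale transfers. This applies for instance to algebraic cobordism, to motivic cohomology in any weight, and to motivic stable cohomotopy.
\end{ex}

Finally, the theorem determines all natural operations on the $K$-theory of stacks.

\begin{cor}\label{cor:operations}
Let $X,Y\in\T$. The space of natural transformations
\[
\Omega^\infty K(C(X))\to\Omega^\infty K(C(Y))
\]
of functors in $C\in\St_0$ is the group completion, under disjoint union, of the groupoid of spans $X\gets Z\to Y$ in which $Z\to Y$ is a finite covering.
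\end{cor}

\begin{proof}
Precomposition with a quasi-localization is fully faithful. By Theorem~\ref{thm:C} we may therefore compute the natural transformations $\Omega^\infty E(X)\to\Omega^\infty E(Y)$ for $E\in\Mack(\T;\Sp_{\ge0})$ instead. The source is corepresented by the group completion of $h_X$, and the claim follows from the Yoneda Lemma.
\end{proof}

\end{document}
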